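\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\DSCC}{\textsc{Diverse Shortest Cycle Coverage}}
\newcommand{\EDSCP}{\textsc{Edge-Disjoint Shortest Cycle Packing}}
\newcommand{\PIS}{\textsc{Planar Independent Set}}
\newcommand{\TP}{\textsc{Tile Packing}}
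\newcommand{\defproblem}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
\textsc{#1}\par\smallskip\textit{Input:} #2\par\smallskip\textit{Task:} #3
\end{minipage}}\end{center}}

\title{Packing Diverse Shortest Cycles in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal, Fomin, Golovach, Gupta, More, and Sharma (2026) introduced \DSCC: find $k$ shortest cycles in a weighted graph so that any two share weight at most $d$ and together they cover weight at least $\ell$. They solved it on planar graphs in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$, and asked whether a subexponential algorithm exists for it or for its special case \EDSCP.

We give a deterministic algorithm with running time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ for the full problem on planar graphs, for all weights and all $d$ and $\ell$. The power $1/2$ is optimal under the Satisfiability Hypothesis, and replacing $\Oh(\sqrt k)$ by $o(\sqrt k)$ would do the same for \PIS. We also obtain a polynomial Turing kernel.

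The main structural step is an exchange argument for nested shortest cycles. It lets us group the relevant cycles into a few blocks so that the choice inside a block matters to only one neighbor. The blocks are then selected using separators that can be described with $\Oh(\sqrt k)$ bits.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{shortest cycle} of an edge-weighted graph is a cycle of minimum total weight. \EDSCP{} asks for $k$ pairwise edge-disjoint shortest cycles. Bentert et al.~\cite{BFG} solved this problem on planar graphs in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$. Agrawal et al.~\cite{AFG} proved it \textsf{W[1]}-hard on general graphs and lowered the planar running time to $2^{\Oh(k)}\cdot n^{\Oh(1)}$. Their algorithm handles a more general problem. Call two cycles \emph{$d$-diverse} if their common edges have total weight at most $d$.

\defproblem{Diverse Shortest Cycle Coverage}
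{A graph $G$, weights $w\colon E(G)\to\mathbb Z_{>0}$, and integers $k,d,\ell\ge0$.}
{Decide whether $G$ has $k$ distinct, pairwise $d$-diverse shortest cycles whose union has weight at least $\ell$.}

Three special cases are singled out in~\cite{AFG}: edge-disjoint packing ($d=\ell=0$), \textsc{Diverse Shortest Cycles} ($\ell=0$), and \textsc{Maximum Edge Coverage by Shortest Cycles} ($d=w(E(G))$). That paper leaves open whether the dependence on $k$ can be made subexponential, even for the first of them. Our main theorem answers this for the general problem.

\begin{theorem}\label{thm:main}
On planar graphs, \DSCC{} can be solved deterministically in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ and polynomial space.
\end{theorem}

As in~\cite{AFG}, arithmetic on weights takes unit time. In the bit model, the bounds gain a factor polynomial in the length of the weights.

\begin{corollary}
On planar graphs, \EDSCP, \textsc{Diverse Shortest Cycles}, and \textsc{Maximum Edge Coverage by Shortest Cycles} can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
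\end{corollary}

The square root is the right order of growth. One would traditionally show this using the Exponential Time Hypothesis, but two recent manuscripts claim to refute it; see the accounts in~\cite{MIT,KPS}. We use neither that hypothesis nor those claims. The \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH}, which the claims leave intact, says in an equivalent form~\cite{MIT} that for no $\varepsilon>0$ can \textsc{3-SAT} instances with $s$ variables and clauses be decided in time $2^{\Oh(s^{1-\varepsilon})}$.

\begin{theorem}\label{thm:lower}
Consider \EDSCP{} on unweighted subcubic planar graphs.
\begin{enumerate}
\item An algorithm with running time $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$ would solve \PIS{} on $N$ vertices in time $2^{o(\sqrt N)}$.
\item Under the Satisfiability Hypothesis, there is no algorithm with running time $2^{\Oh(k^{1/2-\varepsilon})}\cdot n^{\Oh(1)}$ for any $\varepsilon>0$.
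\end{enumerate}
\end{theorem}

Agrawal et al.\ also ask for a polynomial kernel. Our method settles the Turing version of their question.

\begin{theorem}\label{thm:turing}
On planar graphs, \DSCC{} has a polynomial Turing kernel parameterized by $k$.
\end{theorem}

\subsection{Related Work}

The closest works are~\cite{BFG,AFG}. Both organize the shortest cycles of a plane graph in a laminar tree. We use the dual description, the cactus of minimum cuts of Dinitz, Karzanov, and Lomonosov~\cite{DKL}. From~\cite{BFG} we take the use of the Four Color Theorem to bound the number of innermost cycles, and the idea of moving solution cycles inward. From~\cite{AFG} we take the plan of computing a solution one layer of nested cycles at a time. Approximation algorithms for cycle packing based on laminar families appear in~\cite{STV}. Diverse minimum $s$-$t$ cuts are studied in~\cite{DDF}.

The $2^{\Oh(\sqrt N)}$ bound for \PIS{} is due to Lipton and Tarjan~\cite{LT}. Marx and Pilipczuk~\cite{MP} pack $k$ connected objects in a planar graph by guessing a separator of the unknown solution, in time $n^{\Oh(\sqrt k)}$. We follow this strategy, but pay only $2^{\Oh(\sqrt k)}$ for the guess. Pattern covering and related methods~\cite{FLM,Ned,MPP} give subexponential algorithms for many other problems, usually with polylogarithmic factors in the exponent.

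Our separators come from Djidjev's theorem for vertex costs~\cite{Dj}. An and Oh~\cite{AO} proved a cycle version of it for plane triangulations. We need a version for contractions of triangulations, which we derive from the theory of Bouchitt\'e and Todinca~\cite{BT}.

\section{Overview of our methods}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that fewer than $4k$ shortest cycles are innermost. We call them atoms and arrange them in a planar graph $K$, the skeleton. Each shortest cycle encloses a connected set of atoms, its footprint. Dynamic programming over nested cycles leaves the following task: inside a given cycle, choose the next layer of the solution. The algorithm of~\cite{AFG} spends $2^{\Oh(k)}$ time on guessing the pattern of this layer. There are two obstacles to using separators instead.

\subparagraph{Long chains.}
The number of cycles with a given footprint is not bounded in terms of $k$. They form a nested chain, and each of them meets the outermost one in a path. These paths grow at both ends as we move outward. The exact choice of a cycle can therefore matter to two neighbors, and~\cite{AFG} resolves the resulting paths and cycles of dependencies with a second dynamic program. Cutting many such dependencies with a separator would cost $\log n$ bits each.

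We show that one moving end is enough. If the path grows at both ends between two members of a chain, then these two cycles share nothing outside the outermost cycle. After many such steps, some lower member of the chain is at least as good as the chosen one (Lemma~\ref{lem:exchange}). The remaining members fall into a few blocks, and the choice inside a block matters to at most one neighbor. This choice can be optimized in advance for each pair of blocks (Lemma~\ref{lem:tiles}). What is left is a problem of packing $k^{\Oh(1)}$ connected tiles into $K$, with values on tiles and on adjacent pairs.

\subparagraph{Describing a separator.}
Listing $\sqrt k$ tiles takes about $\sqrt k\log k$ bits. To remove the logarithm, we give each tile a mass that measures its footprint and the number of solution cycles it holds. A solution has total mass $\Oh(k)$. A tile of mass $s$, together with an edge leaving it, can be named with $\Oh(\sqrt s)$ bits once one of its vertices is known. We find a balanced separator that consists of six paths of tiles, along which these square roots sum to $\Oh(\sqrt k)$. Only $2^{\Oh(\sqrt k)}$ such separators exist, so we can try them all.

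\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:turing}}

Theorem~\ref{thm:lower} is a routine reduction that replaces vertices by hexagons. Theorem~\ref{thm:turing} holds because the tile problems are the only part of our algorithm that is not polynomial, and they are small.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
We write $[m]=\{1,\dots,m\}$, and $N(X)$ for the set of neighbors of a vertex set $X$ outside $X$. A vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if an edge joins them. A maximum over the empty set is $-\infty$.

\smallskip\noindent\textbf{Regions.}
Let $(G,w,k,d,\ell)$ be a planar instance. We assume that $k\ge1$ and that $G$ has a cycle, and we make $G$ connected by adding bridges. Let $g$ be the weight of a shortest cycle. Fix a plane embedding, let $D$ be the dual multigraph, and let $r\in V(D)$ be the outer face. We identify each edge with its dual. For $S\subseteq V(D)$, let $\delta(S)$ be the set of edges with exactly one end in $S$. For a family $\cC$ of such sets, let $\delta(\cC)=\bigcup_{X\in\cC}\delta(X)$.

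A \emph{region} is the set of faces enclosed by a shortest cycle. By duality, the regions are exactly the sides of minimum cuts of $D$ that avoid $r$. A region $S$ is connected in $D$, and $\delta(S)$ is the edge set of its cycle. Two distinct shortest cycles share weight at most $g/2$, because their symmetric difference contains a cycle.

\begin{proposition}[{\cite[Lemma 5.1]{BFG}}]\label{prop:path}
Two distinct shortest cycles with a common edge intersect in a path.
\end{proposition}

\begin{observation}\label{obs:shield}
Let $X\subseteq S\subseteq V(D)$, and let $Y\subseteq V(D)$ contain $S$ or be disjoint from $S$. Then $\delta(X)\cap\delta(Y)\subseteq\delta(S)$.
\end{observation}
\begin{proof}
An edge of $\delta(X)\setminus\delta(S)$ has both ends in $S$, so it is not in $\delta(Y)$.
\end{proof}

\noindent\textbf{Necklaces.}
Two regions \emph{cross} if they intersect and neither contains the other. A region is \emph{crossed} if some region crosses it. A family of regions is \emph{laminar} if no two members cross. Consider a partition $(V_0,\dots,V_p)$ of $V(D)$ into nonempty \emph{parts}, with $r\in V_0$. Its \emph{bundle} $B_i$ is the set of edges between $V_i$ and $V_{i+1}$, where $V_{p+1}=V_0$. Its \emph{intervals} are the sets $V(i,j]=V_{i+1}\cup\dots\cup V_j$ for $0\le i<j\le p$. We use the cactus theorem in the following form. The necklaces in it are the partitions given by the cycles of length at least four in the cactus.

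\begin{proposition}[\cite{DKL}; see also \cite{NI}]\label{prop:cactus}
There are $\Oh(n^2)$ regions. In polynomial time one can list them and compute a set of partitions $(V_0,\dots,V_p)$ as above with $p\ge3$, called \emph{necklaces}, such that the following hold.
\begin{enumerate}
\item In a necklace, every bundle has weight $g/2$, and every edge between distinct parts is in a bundle. Thus $V(i,j]$ is a region and $\delta(V(i,j])=B_i\cup B_j$.
\item A region that is not an interval of a given necklace lies in one of its parts or contains $V(0,p]$.
\item Two crossing regions are intervals of a common necklace, and a crossed region is an interval of only one necklace.
\end{enumerate}
\end{proposition}

It follows that the regions $V_1,\dots,V_p$ and $V(0,p]$ are uncrossed, while all other intervals are crossed. Moreover, if $X$ and $Y$ cross, then $X\cap Y$, $X\cup Y$, and $X\setminus Y$ are regions, and
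\begin{equation}\label{eq:uncross}
\delta(X\cap Y)\cup\delta(X\cup Y)=\delta(X)\cup\delta(Y).
\end{equation}

\noindent\textbf{Separators.}
We need two further known results.

\begin{proposition}[Djidjev~\cite{Dj}]\label{prop:dj}
Let $M$ be a planar graph with nonnegative vertex weights and nonnegative vertex costs $c$. Then $V(M)$ has a partition into sets $A,Z,B$ such that no edge joins $A$ to $B$, each of $A$ and $B$ has at most $2/3$ of the total weight, and $c(Z)=\Oh\bigl((\sum_v c(v)^2)^{1/2}\bigr)$.
\end{proposition}

\begin{proposition}[Bouchitt\'e and Todinca~\cite{BT}]\label{prop:bt}
Let $X$ be a maximal clique of an inclusion-minimal chordal supergraph of $M$ on the vertex set $V(M)$.
\begin{enumerate}
\item For each component $C$ of $M-X$, the graph $M-N(C)$ has a component $C'\ne C$ with $N(C')=N(C)$.
\item Any two vertices of $X$ that are nonadjacent in $M$ both lie in $N(C)$ for some component $C$ of $M-X$.
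\end{enumerate}
\end{proposition}

\noindent\textbf{Parameterized complexity.}
A \emph{polynomial Turing kernel} is a polynomial-time algorithm that decides an instance with parameter $k$ using an oracle for instances of the same problem of size $k^{\Oh(1)}$.

\section{Hardness of \EDSCP}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H$ be a planar graph on $N$ vertices. Replacing a vertex $v$ by a path $v'xv''$, and distributing the edges of $v$ between $v'$ and $v''$, raises the independence number by exactly one. With $\Oh(N)$ such steps, respecting the embedding, we make $H$ subcubic and then subdivide every edge twice. So we may assume that $H$ is subcubic and has no cycle shorter than nine.

Replace each vertex of $H$ by a hexagon, and call three alternate edges of the hexagon its \emph{ports}. For each edge $uv$ of $H$, identify a port of the hexagon of $u$ with a port of the hexagon of $v$. Follow the embedding and use each port at most once. The resulting graph $G$ is planar and subcubic and has $\Oh(N)$ vertices. Its ports form a matching.

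Let $Z$ be a cycle of $G$ of length at most six. Let $A$ be the set of vertices of $H$ whose hexagons contain a non-port edge of $Z$. Every port on $Z$ is next to a non-port edge of $Z$, so $Z$ lies in the union of the hexagons of $A$. Since $|A|\le6$, the graph $H[A]$ is a forest. In hexagons glued along a forest, every cycle surrounds a subtree of $j\ge1$ hexagons and has length $4j+2$. Hence $Z$ is one of the hexagons. Thus $G$ has $k$ edge-disjoint shortest cycles if and only if $H$ has an independent set of size $k$. As $k=\Oh(N)$, this proves~(i).

The classical crossover reduction~\cite{GJS} maps a \textsc{3-SAT} instance with $s$ variables and clauses to \PIS{} with $N=\Oh(s^2)$. An algorithm as in~(ii), where we may take $\varepsilon<1/2$, would therefore decide \textsc{3-SAT} in time $2^{\Oh(s^{1-2\varepsilon})}$.
\end{proof}

\section{Subexponential algorithm for Planar \DSCC}

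Section~\ref{sec:skeleton} builds the skeleton. Section~\ref{sec:table} proves Theorem~\ref{thm:main} from a lemma about single table entries. Section~\ref{sec:entries} reduces that lemma to a packing problem, which Section~\ref{sec:packing} solves.

\subsection{Atoms and the Skeleton}\label{sec:skeleton}

An \emph{atom} is an inclusion-minimal region. Atoms are uncrossed, since the intersection of two crossing regions is a smaller region. Hence an atom is contained in every region that it meets. The \emph{footprint} $F(S)$ of a region $S$ is the set of atoms contained in $S$.

\begin{lemma}\label{lem:foot}\leavevmode
\begin{enumerate}
\item Two regions are disjoint if and only if their footprints are disjoint.
\item The regions with a given footprint form a chain $S_1\subsetneq\dots\subsetneq S_m$. If $m\ge2$, then none of them is crossed, and every other region lies in $S_1$, contains $S_m$, or is disjoint from $S_m$.
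\item Fix an atom $a$ and an integer $s\ge1$, and consider the regions that contain $a$ and have at most $s$ atoms. The uncrossed ones have at most $s$ distinct footprints. There are at most $s^3$ ways to choose a necklace and an interval of it that is such a region.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A nonempty intersection of two regions is a region, so it contains an atom.

(ii) Two regions with the same footprint intersect. They do not cross, as otherwise their difference would contain an atom. So they are nested. Suppose that $S=V(i,j]$ is crossed and $F(S')=F(S)$. Each of $V_1,\dots,V_p$ contains an atom, so $S'$ neither lies in one part nor contains $V(0,p]$. Thus $S'$ is an interval of the same necklace, and $S'=S$. Finally, let $m\ge2$, and let $Y$ be a region outside the chain that meets $S_m$ without containing it. Then $F(Y)\subsetneq F(S_m)$. So $Y$ meets $S_1$ without containing it, and $Y\subseteq S_1$.

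(iii) The uncrossed regions containing $a$ are nested, which gives the first bound. Now take an interval $V(i,j]$ as in the statement, and let $V_l$ be the part containing $a$. By the first bound, there are at most $s$ possibilities for $F(V_l)$.

We claim that $F(V_l)$ determines the necklace. Suppose that a different necklace $(V'_0,\dots,V'_{p'})$ has a part $V'_{l'}$, $l'\ge1$, with the same footprint. Let $X$ be an interval consisting of $V_l$ and one more part, and define $X'$ from $V'_{l'}$ in the same way. Then $X$ is crossed, so it is not an interval of the second necklace. It contains $a$ and has more atoms than $V'_{l'}$, so it does not lie in a part of that necklace. Hence $X\supseteq V'(0,p']\supsetneq X'$. By symmetry $X'\supsetneq X$, a contradiction.

Given the necklace, each of $i$ and $j$ has at most $s$ possible values, because every part of the interval contains an atom.
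\end{proof}

\begin{lemma}\label{lem:cells}
In polynomial time one can compute pairwise disjoint connected sets $R_a\subseteq V(D)$, one for each atom $a$, such that $a\subseteq R_a$ and $S\subseteq\bigcup_{a\in F(S)}R_a$ for every region $S$.
\end{lemma}
\begin{proof}
Process the uncrossed regions $S$ in order of increasing size. If $S$ is an atom, set $R_S=S$. Otherwise, as long as an unassigned vertex of $S$ has a neighbor in $S$ that belongs to some $R_a$, add it to that $R_a$. Since $S$ is connected and contains an atom, all of $S$ gets assigned. Every earlier region that meets $S$ is contained in $S$, so by induction only atoms of $F(S)$ receive vertices of $S$. A crossed region is a union of uncrossed ones and inherits the property.
\end{proof}

The \emph{skeleton} $K$ is the simple graph on the atoms in which $a$ and $b$ are adjacent if $R_a$ and $R_b$ are adjacent in $D$. It is a minor of $D$, so it is planar. By Lemma~\ref{lem:cells}, every footprint is connected in $K$, and disjoint regions whose cycles share an edge have adjacent footprints. For $F\subseteq V(K)$, put $\vol(F)=\sum_{a\in F}\deg_K(a)$.

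\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:table}

If there are fewer than $k$ regions, the answer is no. If $|V(K)|\ge4k$, then by the Four Color Theorem $K$ has an independent set of $k$ atoms. Their cycles are edge-disjoint, so the answer is yes exactly when $\ell\le kg$. From now on we assume that there are at least $k$ regions and that $|V(K)|<4k$.

\subparagraph{Admissible families.}
If $d<g/2$, call a family of regions \emph{admissible} if its cycles are pairwise $d$-diverse. If $d\ge g/2$, then distinct shortest cycles are always $d$-diverse, and we call a family \emph{admissible} if it is laminar.

In the second case, the instance is a yes-instance if and only if some admissible family $\cC$ of at most $k$ regions has $w(\delta(\cC))\ge\ell$. Indeed, such a family can be padded to size $k$. Conversely, view a solution as a multiset, and repeatedly replace two crossing regions by their intersection and their union. This preserves the covered edges by~\eqref{eq:uncross}. It terminates because $\sum|X|^2$ increases.

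\subparagraph{Frames.}
For $d<g/2$, solution cycles may have to cross. The boundary of a subproblem can then consist of two bundles that belong to different solution cycles, each with its own diversity constraint. A \emph{frame} $\alpha$ consists of a set $S_\alpha\subseteq V(D)$ and a partition of $\delta(S_\alpha)$ into \emph{walls}. There are three kinds.
\begin{itemize}
\item The \emph{closed frame} of a region $S$ has the set $S$ and the single wall $\delta(S)$.
\item If $d<g/2$, then each interval $V(i,j]$ of each necklace gives a \emph{split frame}, with the set $V(i,j]$ and the walls $B_i$ and $B_j$.
\item The \emph{root frame} $\rho$ has the set $V(D)$ and no walls.
\end{itemize}
There are polynomially many frames.

\begin{definition}[States]
Let $\alpha$ be a frame and $0\le h\le k$. A \emph{solution} for $(\alpha,h)$ is an admissible family $\cC$ of $h$ regions, each a proper subset of $S_\alpha$, such that $w(\delta(X)\cap W)\le d$ for all $X\in\cC$ and all walls $W$ of $\alpha$. Its \emph{value} is $w(\delta(\cC)\setminus\delta(S_\alpha))$. We write $\In(\alpha,h)$ for the maximum value of a solution.
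\end{definition}

A second table also pays for the walls. Let $h\ge1$. For a closed frame $\beta$, put
\[
\Tot(\beta,h)=g+\In(\beta,h-1).
\]
For the split frame $\beta$ of an interval $V(i,j]$, put
\begin{equation}\label{eq:tot}
\Tot(\beta,h)=\max\Bigl(qg+\sum_{s=1}^{2q-1}\In(\gamma_s,h_s)\Bigr).
\end{equation}
The maximum is over $q\ge2$, indices $i=i_1<\dots<i_{2q}=j$, and integers $h_s\ge0$ with $q+\sum_sh_s=h$. Here $\gamma_s$ is the split frame of the \emph{gap} $V(i_s,i_{s+1}]$ in the same necklace. The maximum can be found in polynomial time by a scan that remembers the last chosen index, the number of chosen indices, and the sum of the $h_s$ so far.

\begin{lemma}[Proved in Section~\ref{sec:entries}]\label{lem:entry}
Let $\alpha$ be a frame and $h\in[k]$. Given $\Tot(\beta,h')$ for all frames $\beta\ne\rho$ and all $h'\in[h]$, one can compute $\In(\alpha,h)$ in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ and polynomial space.
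\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\In(\alpha,0)=0$ for every frame. For $h=1,\dots,k$, first compute all values $\Tot(\cdot,h)$, which use only values $\In(\cdot,h')$ with $h'<h$. Then compute all values $\In(\cdot,h)$ by Lemma~\ref{lem:entry}. If $d<g/2$, accept when $\In(\rho,k)\ge\ell$. If $d\ge g/2$, accept when $\max_{h\le k}\In(\rho,h)\ge\ell$. The tables have polynomially many entries.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:entry}: Computing Table Entries}\label{sec:entries}

Fix $\alpha$ and $h$. We first express $\In(\alpha,h)$ as an optimum over single layers. We then restrict the cycles that a layer needs, and finally group them into tiles.

\begin{lemma}\label{lem:realize}
If $\Tot(\beta,h')$ is finite, then there is an admissible family $\cC$ of $h'$ regions contained in $S_\beta$ such that
\begin{enumerate}
\item $w(\delta(\cC))=\Tot(\beta,h')$ and $\delta(S_\beta)\subseteq\delta(\cC)$;
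\item for each $X\in\cC$, the set $\delta(X)\cap\delta(S_\beta)$ lies in one wall of $\beta$;
\item if $\beta$ is split, then $S_\beta\notin\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\beta$ is closed, add $S_\beta$ to an optimal solution for $(\beta,h'-1)$.

If $\beta$ is split, take a choice attaining~\eqref{eq:tot}. Let $\cC$ consist of the regions $Y_s=V(i_s,i_{s+q}]$ for $s\in[q]$, together with an optimal solution $\cC_s$ for each $(\gamma_s,h_s)$. The boundaries of the $Y_s$ are disjoint and cover the $2q$ chosen bundles. The other edges of $\delta(\cC_s)$ have both ends in the $s$th gap. This gives~(i).

Consider which chosen bundles a member can meet. The boundary of $Y_s$ meets only $B_{i_s}$ and $B_{i_{s+q}}$. The boundary of a member of $\cC_s$ meets only $B_{i_s}$ and $B_{i_{s+1}}$. As $q\ge2$, no member meets both $B_{i_1}$ and $B_{i_{2q}}$, which gives (ii) and~(iii).

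Finally, let $X\in\cC_s$ and $Y\in\cC\setminus\cC_s$. By Observation~\ref{obs:shield}, $\delta(X)\cap\delta(Y)\subseteq B_{i_s}\cup B_{i_{s+1}}$. The set $\delta(Y)$ meets at most one of these two walls of $\gamma_s$, so the intersection has weight at most $d$. Thus $\cC$ is admissible.
\end{proof}

\subparagraph{Layers.}
Two frames are \emph{compatible} if $w(W\cap W')\le d$ for every wall $W$ of the first and every wall $W'$ of the second. Put
\[
\psi(\beta,\beta')=\begin{cases}-w(\delta(S_\beta)\cap\delta(S_{\beta'}))&\text{if $\beta$ and $\beta'$ are compatible,}\\-\infty&\text{otherwise,}\end{cases}
\]
and $u(\beta,h')=\Tot(\beta,h')+\psi(\beta,\alpha)$. A frame $\beta$ is \emph{allowed} if it is closed with $S_\beta\subsetneq S_\alpha$, or split with $S_\beta\subseteq S_\alpha$. A \emph{layer} is a collection of pairs $(\beta_i,h_i)$, where the $\beta_i$ are allowed frames with pairwise disjoint sets, and the $h_i$ are positive integers with sum $h$. Its \emph{value} is
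\[
\sum_iu(\beta_i,h_i)+\sum_{i<j}\psi(\beta_i,\beta_j).
\]

\begin{lemma}\label{lem:layer}
Every layer has value at most $\In(\alpha,h)$. Conversely, for every solution $\cC$ for $(\alpha,h)$ there is a layer whose value is at least that of $\cC$, and in which each closed frame $\beta_i$ has $S_{\beta_i}\in\cC$ and $h_i=|\{X\in\cC:X\subseteq S_{\beta_i}\}|$.
\end{lemma}
\begin{proof}
Let $U_1,U_2,\dots$ be disjoint regions contained in $S_\alpha$. Let $\cC_i$ be a family of regions contained in $U_i$ with $\delta(U_i)\subseteq\delta(\cC_i)$. An edge lies in at most two of the sets $\delta(S_\alpha),\delta(U_1),\delta(U_2),\dots$, and the edges of $\delta(\cC_i)\setminus\delta(U_i)$ have both ends in $U_i$. Hence
\begin{equation}\label{eq:count}
w\Bigl(\bigcup_i\delta(\cC_i)\setminus\delta(S_\alpha)\Bigr)
=\sum_i\Bigl(w(\delta(\cC_i))-w(\delta(U_i)\cap\delta(S_\alpha))\Bigr)-\sum_{i<j}w(\delta(U_i)\cap\delta(U_j)).
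\end{equation}

Given a layer of finite value, let $\cC_i$ be the family from Lemma~\ref{lem:realize} for $(\beta_i,h_i)$. Let $X\in\cC_i$ and $Y\in\cC_j$ with $i\ne j$. By Observation~\ref{obs:shield} and Lemma~\ref{lem:realize}(ii), the set $\delta(X)\cap\delta(Y)$ lies in one wall of $\beta_i$ and in one wall of $\beta_j$. So it has weight at most $d$. The same argument bounds $w(\delta(X)\cap W)$ for each wall $W$ of $\alpha$. All members are proper subsets of $S_\alpha$, and if each $\cC_i$ is laminar, then so is their union. Thus the union is a solution, and by~\eqref{eq:count} it has the value of the layer.

Conversely, let $\cC$ be a solution. Join two members if they intersect, and consider a connected component $\cC'$ of the resulting graph. Let $U$ be the union of $\cC'$. We find an allowed frame $\beta$ with $S_\beta=U$ such that $w(\delta(\cC'))\le\Tot(\beta,|\cC'|)$ and each wall of $\beta$ lies in the boundary of one member of $\cC'$.

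If $U\in\cC'$, take the closed frame of $U$. Then $\cC'\setminus\{U\}$ is a solution for $(\beta,|\cC'|-1)$, as required.

Otherwise $\cC'$ has at least two maximal members, and they are connected under crossing. In particular, $d<g/2$. By Proposition~\ref{prop:cactus}(iii), they are intervals of one necklace, so $U=V(i,j]$ for some $i,j$. Let $\beta$ be the split frame of this interval. Let $\cY$ be the set of members of $\cC'$ that are intervals of this necklace with at least two parts. It contains all maximal members, so $q=|\cY|\ge2$. Since $d<g/2$, the members of $\cY$ use $2q$ distinct bundles, with indices $i=i_1<\dots<i_{2q}=j$. By Proposition~\ref{prop:cactus}(ii), every other member $X$ of $\cC'$ lies in one part, and hence in one gap. Each wall of this gap lies in the boundary of a member of $\cY$, so $\delta(X)$ meets it in weight at most $d$. In particular, $X$ is a proper subset of the gap. The members in each gap therefore form a solution for its frame, and~\eqref{eq:tot} gives $w(\delta(\cC'))\le\Tot(\beta,|\cC'|)$.

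Different components have disjoint unions. Since each wall lies in the boundary of one member, their frames are compatible with each other and with $\alpha$. The pairs $(\beta,|\cC'|)$ form the required layer by~\eqref{eq:count}.
\end{proof}

\subparagraph{Chains.}
Let $S_1\subsetneq\dots\subsetneq S_m$ be the regions with a footprint $F$, where $m\ge2$. Put $O_j=\delta(S_j)\cap\delta(S_m)$. By Observation~\ref{obs:shield}, $O_1\subseteq\dots\subseteq O_m$. By Proposition~\ref{prop:path}, for $j<m$ the set $O_j$ is empty or is a path on the cycle of $S_m$.

For $i<j<m$ with $O_i\ne\emptyset$, say that $j$ \emph{surrounds} $i$ if both endpoints of $O_i$ are internal vertices of $O_j$. In that case
\begin{equation}\label{eq:surround}
\delta(S_i)\cap\delta(S_j)=O_i.
\end{equation}
Indeed, the left side is a path containing $O_i$. If it were longer, it would contain an edge $e\notin O_i$ at an endpoint $v$ of $O_i$. But both edges of the cycle of $S_j$ at $v$ lie in $O_j$. Thus $e\in\delta(S_m)\cap\delta(S_i)=O_i$, a contradiction.

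Let $j_1$ be the least index $j<m$ with $O_j\ne\emptyset$, and let $j_{s+1}$ be the least index that surrounds $j_s$. Once no such index exists, this and all later terms are $\infty$. We call $S_j$ \emph{$h'$-early} if $j<j_{2h'+1}$. A region that is the only one with its footprint is $h'$-early for every $h'$.

\begin{lemma}\label{lem:exchange}
Among the optimal solutions for $(\alpha,h)$, let $\cC$ minimize $\sum_{X\in\cC}|X|$. If a member of $\cC$ contains exactly $h'$ members of $\cC$, counting itself, then it is $h'$-early.
\end{lemma}
\begin{proof}
Suppose that the member is $S_j$ with $j\ge j_{2h'+1}$. The $h'$ open intervals $(j_{2s-1},j_{2s+1})$, $s\in[h']$, are disjoint and lie below $j$. Only $h'-1$ members of $\cC$ are proper subsets of $S_j$. So one of these intervals contains no index $i$ with $S_i\in\cC$. Write $x=j_{2s-1}$, $y=j_{2s}$, and $z=j_{2s+1}$ for this interval. We claim that
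\begin{equation}\label{eq:dominate}
\delta(S_y)\cap\delta(Y)\subseteq\delta(S_j)\qquad\text{for all }Y\in\cC\cup\{S_\alpha\}.
\end{equation}
By Lemma~\ref{lem:foot}(ii) and the choice of the interval, $Y$ lies in $S_x$, contains $S_z$, or is disjoint from $S_z$. Apply Observation~\ref{obs:shield} and~\eqref{eq:surround}. In the first case, the left side of~\eqref{eq:dominate} lies in $\delta(S_x)\cap\delta(S_y)=O_x$. In the other cases, it lies in $\delta(S_y)\cap\delta(S_z)=O_y$. As $O_x\subseteq O_y\subseteq O_j\subseteq\delta(S_j)$, the claim follows.

Replace $S_j$ by $S_y$, which is uncrossed and is not in $\cC$. By~\eqref{eq:dominate}, no intersection with another member or with a wall of $\alpha$ grows. So the new family is a solution. Let $E'=\delta(\cC\setminus\{S_j\})\cup\delta(S_\alpha)$. Then $\delta(S_y)\cap E'\subseteq\delta(S_j)\cap E'$, and both cycles have weight $g$. Hence the value does not decrease. Since $|S_y|<|S_j|$, this contradicts the choice of $\cC$.
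\end{proof}

\begin{lemma}\label{lem:blocks}
Let $F$ be a footprint and $h'\ge1$. In polynomial time, the $h'$-early regions with footprint $F$ can be partitioned into at most $2+2h'(2\vol(F)+1)$ \emph{blocks}, and each block can be assigned at most one \emph{sensitive atom}, so that the following holds. If $Y$ is a region whose footprint avoids both $F$ and the sensitive atom of a block, then $\delta(S)\cap\delta(Y)$ is the same for all $S$ in that block.
\end{lemma}
\begin{proof}
If only one region has footprint $F$, there is nothing to prove. Otherwise use the notation above. Give an edge of $\delta(S_m)$ the \emph{label} $a$ if its end outside $S_m$ lies in $R_a$ and $a\notin F$. Other edges have no label. Every label is a neighbor of $F$ in $K$, so at most $\vol(F)$ labels occur.

If $F(Y)$ avoids $F$, then $Y$ is disjoint from $S_m$. Hence $\delta(S_j)\cap\delta(Y)=O_j\cap\delta(Y)$, and every edge of $\delta(S_m)\cap\delta(Y)$ has a label in $F(Y)$. It therefore suffices to form blocks in which any two sets $O_j$ differ only in unlabeled edges and in edges labeled with the sensitive atom.

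No four edges appear along the cycle of $S_m$ with labels $a,b,a,b$, where $a\ne b$. Otherwise the disjoint connected sets $R_a$ and $R_b$, which avoid $S_m$, would give two disjoint curves outside this cycle with interlacing ends. Now read the labels along any subpath of the cycle, skipping unlabeled edges, and call a maximal sequence of equal labels a \emph{run}. A sequence on $t\ge1$ symbols with no subsequence $a,b,a,b$ has at most $2t-1$ runs; this is the Davenport--Schinzel bound of order two~\cite{DS}. So the subpath has at most $2\vol(F)$ runs.

Make one block of $S_m$, if it is $h'$-early, and one block of the regions $S_j$ with $O_j=\emptyset$. The other $h'$-early regions fall into at most $2h'$ ranges $j_s\le j<\min(j_{s+1},m)$ with $s\in[2h']$. Fix such a range, and let $j^*$ be its last index. Since $j^*$ does not surround $j_s$, the paths $O_{j_s}\subseteq O_{j^*}$ have a common endpoint $v$. All paths $O_j$ in the range are therefore prefixes of $O_{j^*}$ starting at $v$.

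Group these $S_j$ according to the run of $O_{j^*}$ that contains the last labeled edge of $O_j$, with one extra group for prefixes that have no labeled edge. This gives at most $2\vol(F)+1$ blocks. Two prefixes in the same block differ only in unlabeled edges and in edges of that run. The label of the run is the sensitive atom.
\end{proof}

\subparagraph{Tiles.}
We reduce the search for a best layer to the following problem. A \emph{packing} is a set of tiles with pairwise disjoint footprints.

\defproblem{Tile Packing}
{A planar graph $K$, an integer $h$, and a set of \emph{tiles}. A tile $o$ has a nonempty connected \emph{footprint} $F(o)\subseteq V(K)$, a \emph{size} $h_o\in\mathbb Z_{\ge0}$, and a value $u(o)\in\mathbb Z\cup\{-\infty\}$. Each unordered pair of tiles with disjoint footprints has a value $\phi(o,o')\in\mathbb Z\cup\{-\infty\}$, which is zero unless the footprints are adjacent.}
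{Maximize $\sum_ou(o)+\sum_{\{o,o'\}}\phi(o,o')$ over the packings of total size $h$.}

The \emph{mass} of a tile is $\mu(o)=h_o+|F(o)|+\vol(F(o))$. An instance is \emph{$\lambda$-sparse} if, for every vertex $v$ and every integer $s\ge1$, at most $\lambda s^\lambda$ tiles $o$ have $v\in F(o)$ and $\mu(o)\le s$.

\begin{lemma}[Proved in Section~\ref{sec:packing}]\label{lem:packing}
For fixed $\lambda$, a $\lambda$-sparse instance of \TP{} can be solved in polynomial space and in time $2^{\Oh(\sqrt{|V(K)|+h})}$ times a polynomial in the input size.
\end{lemma}

\begin{lemma}\label{lem:tiles}
Under the assumptions of Lemma~\ref{lem:entry}, one can construct in polynomial time a $17$-sparse instance of \TP{} on the skeleton $K$, with target size $h$, whose optimum is $\In(\alpha,h)$.
\end{lemma}
\begin{proof}
Each tile will be a set of frames with a common footprint. For every $h'\in[h]$, create the following tiles of size $h'$:
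\begin{itemize}
\item for every footprint $F$ and every block from Lemma~\ref{lem:blocks} for $F$ and $h'$, the set of closed frames of the regions in the block;
\item for every split frame, the set containing only that frame, with no sensitive atom.
\end{itemize}
Delete from each tile $o$ the frames $\beta$ that are not allowed or have $u(\beta,h_o)=-\infty$, and discard empty tiles.

Consider the tiles of mass at most $s$ whose footprint contains a given atom. By Lemma~\ref{lem:foot}(iii), those of the first kind have at most $2s^3$ footprints. They have at most $s$ sizes, and at most $8s^2$ blocks for each footprint and size. There are at most $s^4$ tiles of the second kind. The total is at most $17s^6$, so the instance is $17$-sparse.

Put $u(o)=\max_{\beta\in o}u(\beta,h_o)$ and $\loss_o(\beta)=u(o)-u(\beta,h_o)\ge0$. For tiles with disjoint footprints, let $\chi(o,o')=1$ if $o$ has a sensitive atom and it lies in $F(o')$, and let $\chi(o,o')=0$ otherwise. Define
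\begin{align*}
f_{o,o'}(\beta,\beta')&=\psi(\beta,\beta')-\chi(o,o')\loss_o(\beta)-\chi(o',o)\loss_{o'}(\beta'),\\
\phi(o,o')&=\max_{\beta\in o,\ \beta'\in o'}f_{o,o'}(\beta,\beta').
\end{align*}
If the footprints are nonadjacent, then $\psi(\beta,\beta')=0$ for all choices, and so $\phi(o,o')=0$.

The key property is that if $\chi(o,o')=0$, then $f_{o,o'}(\beta,\beta')$ does not depend on $\beta\in o$. This is trivial when $o$ is a single split frame. Otherwise the frames in $o$ are closed, and by Lemma~\ref{lem:blocks} the set $\delta(S_\beta)\cap\delta(S_{\beta'})$ does not depend on $\beta$. This set determines the intersection of $\delta(S_\beta)$ with each wall of $\beta'$, and hence determines $\psi(\beta,\beta')$.

Now fix a packing of total size $h$. By Lemma~\ref{lem:foot}(i), choosing one frame $\beta_o$ from each of its tiles gives a layer. For each $o$, at most one tile $o'$ of the packing has $\chi(o,o')=1$. Call $o$ \emph{free} if there is none. The value of the layer is
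\[
\sum_ou(o)-\sum_{o\text{ free}}\loss_o(\beta_o)+\sum_{\{o,o'\}}f_{o,o'}(\beta_o,\beta_{o'}).
\]
By the key property, each choice $\beta_o$ affects at most one summand. So the summands can be maximized independently, and the best of these layers has exactly the value of the packing.

By Lemma~\ref{lem:layer}, no packing of total size $h$ has value above $\In(\alpha,h)$. Conversely, suppose that $\In(\alpha,h)$ is finite, and apply Lemma~\ref{lem:layer} to the solution from Lemma~\ref{lem:exchange}. We get a layer of value $\In(\alpha,h)$ in which the region of each closed frame $\beta_i$ is $h_i$-early. Every $\beta_i$ thus lies in a tile of size $h_i$. These tiles form a packing of value at least $\In(\alpha,h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
Combine Lemmas~\ref{lem:tiles} and~\ref{lem:packing}, using $|V(K)|+h\le5k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:packing}: Packing Tiles}\label{sec:packing}

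We start with the separator. The parity argument in its proof is that of Tim\'ar~\cite{Tim}. The last step is a simple relative of the description of cliques in map graphs~\cite{CGP}.

\begin{lemma}\label{lem:sep}
There is a constant $\kappa$ with the following property. Let $M$ be the simple graph obtained from a maximal planar graph $K^+$ by contracting each class of a partition of $V(K^+)$ into connected sets. Give the vertices of $M$ positive costs $c$ and nonnegative masses. Then $M$ has at most six paths, each of cost at most $\kappa(\sum_vc(v)^2)^{1/2}$, such that after deleting their vertices every component has at most half of the total mass.
\end{lemma}
\begin{proof}
Let $\sigma=(\sum_vc(v)^2)^{1/2}$. Apply Proposition~\ref{prop:dj} with the weights $c(v)^2$. Recursively build tree decompositions of the two sides, join them, and add the separator to every bag. In the resulting tree decomposition of $M$, every bag has cost at most $\Oh(\sigma)\sum_{i\ge0}(2/3)^{i/2}\le\kappa\sigma$.

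Turning the bags into cliques gives a chordal supergraph of $M$. It contains an inclusion-minimal chordal supergraph $M^+$ of $M$, and all cliques of $M^+$ have cost at most $\kappa\sigma$. The maximal cliques of $M^+$ are the bags of a tree decomposition of $M$. Hence one of them, say $X$, has the property that every component of $M-X$ has at most half of the total mass. It remains to write $X$ as the union of the vertex sets of at most six paths of $M$.

Let $C$ be a component of $M-X$ and $Z=N(C)$. We claim that $Z$ induces a path or a cycle. Take $C'$ from Proposition~\ref{prop:bt}(i). No vertex $z\in Z$ has three neighbors in $Z$, since these neighbors and the sets $\{z\},C,C'$ would form a $K_{3,3}$ minor. Suppose that $Z$ splits into two nonempty, nonadjacent sets $Z_1$ and $Z_2$. View $C,C',Z_1,Z_2$ as vertex sets of $K^+$, and let $J$ be the set of edges of $K^+$ between $C$ and $Z_1$. If a triangle has an edge in $J$, then its third vertex lies in $C\cup Z_1$, so it has exactly two edges in $J$. The facial triangles generate the cycle space of $K^+$, so every closed walk uses edges of $J$ an even number of times. But a closed walk that passes through $C$, one class of $Z_1$, $C'$, and one class of $Z_2$, in this order, uses exactly one. This proves the claim.

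Now choose distinct vertices $x_1,x_2,\dots$ of $X$, and sets $Z_{ij}\subseteq X$ and $C_{ij}$ for $i<j$, as follows. While possible, pick a new vertex $x_j$ outside all the sets $Z_{ii'}$ with $i<i'<j$. For each $i<j$ with $x_i$ adjacent to $x_j$, put $Z_{ij}=\{x_i,x_j\}$ and $C_{ij}=\emptyset$. For each other $i<j$, use Proposition~\ref{prop:bt}(ii) to find a component $C_{ij}$ of $M-X$ such that $Z_{ij}=N(C_{ij})$ contains $x_i$ and $x_j$.

The sets $\{x_j\}\cup\bigcup_{i<j}C_{ij}$ are connected and pairwise adjacent. They are disjoint, because $x_j$ has a neighbor in each nonempty $C_{ij}$ and has none in the components chosen before it. Since $M$ has no $K_5$ minor, at most four vertices are picked. Thus $X$ is a single vertex or the union of at most $\binom42=6$ sets $Z_{ij}$, each of which is the vertex set of a path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
For each vertex $v$, add a blank tile with footprint $\{v\}$, size zero, value zero, and all pair values zero. The instance is now $(\lambda+1)$-sparse. A \emph{tiling} of $U\subseteq V(K)$ is a packing whose footprints partition $U$. It suffices to optimize over tilings of $V(K)$ of total size $h$. Each of them has total mass at most $Q_0=h+7|V(K)|$. Masses always refer to the original graph $K$.

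We describe a recursive procedure $\textsc{Solve}(U,u,Q)$, where $U\subseteq V(K)$ is nonempty and $u$ gives the values of the tiles with footprints in $U$. It returns numbers $z_0,\dots,z_h$ such that
\begin{enumerate}[label=(\alph*)]
\item each finite $z_i$ is the value of a tiling of $U$ of total size $i$;
\item $z_i$ is at least the value of every tiling of $U$ of total size $i$ and total mass at most $Q$.
\end{enumerate}
The answer is the entry $z_h$ of $\textsc{Solve}(V(K),u,Q_0)$.

\subparagraph{The procedure.}
If $|U|>Q$, return $-\infty$ in every entry. This is correct because every tiling of $U$ has mass at least $|U|$. Otherwise extend $K[U]$ to a maximal planar graph $K^+$ on $U$. For a tile $o$ with $F(o)\subseteq U$, put
\[
c(o)=\Bigl\lceil\Bigl(\mu(o)+\sum_{v\in F(o)}\deg_{K^+}(v)\Bigr)^{1/2}\Bigr\rceil .
\]
Let $L=\lceil\kappa\sqrt{28Q}\,\rceil$. A \emph{route} is a nonempty sequence of such tiles, of total cost at most $L$, in which consecutive footprints are adjacent in $K^+$.

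Go through all sets $\cX$ of tiles that are unions of one to six routes and that are packings. Delete the footprints of $\cX$ from $K^+$. For each remaining component $C$, call $\textsc{Solve}(C,u',Q/2)$, where
\[
u'(o)=u(o)+\sum_{o'\in\cX}\phi(o,o').
\]
Combine the returned vectors by $(\max,+)$-convolution, add the value of $\cX$, and shift the indices by the total size of $\cX$. Return the entrywise maximum over all $\cX$.

\subparagraph{Correctness.}
We use induction on the recursion. The footprints of tiles in different components are nonadjacent in $K$, so their pair value is zero. The pair values with $\cX$ are counted in $u'$. Hence $\cX$ together with one tiling of each component is a tiling of $U$ with the computed value. This proves~(a).

For~(b), take a tiling of $U$ of mass at most $Q$. Its tiles satisfy
\[
\sum_oc(o)^2\le4(Q+6|U|)\le28Q.
\]
Apply Lemma~\ref{lem:sep} to the partition of $V(K^+)$ into its footprints. The resulting paths are routes, so their union $\cX$ is among the sets that we try. The other tiles form tilings of the remaining components, each of mass at most $Q/2$. Now (b) follows by induction.

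\subparagraph{Running time.}
We count the routes. There are fewer than $2^L$ sequences of positive integers with sum at most $L$. Fix one as the sequence of costs, and choose a vertex of the first footprint in at most $|U|$ ways. Suppose that we know a vertex of the next tile, and that this tile has cost $x$. Its mass is at most $x^2$, so by sparsity there are at most $(\lambda+1)x^{2(\lambda+1)}$ possibilities for it. At most $x^2$ edges of $K^+$ leave its footprint, and one of them gives a vertex of the following tile. Each tile thus contributes a factor $2^{\Oh(x)}$. There are at most $|U|\cdot2^{\Oh(L)}$ routes in all, and backtracking lists them in polynomial space.

A call with $|U|\le Q$ therefore makes at most $|U|^7\cdot2^{\Oh(\sqrt Q)}=2^{\Oh(\sqrt Q)}$ recursive calls. The budget halves at each level, and the recursion stops once it is below one. Since $\sum_{i\ge0}\sqrt{Q_0/2^i}=\Oh(\sqrt{Q_0})$, the total number of calls and of sets $\cX$ tried is $2^{\Oh(\sqrt{Q_0})}$. Each takes polynomial time apart from the recursion. The depth is $\Oh(\log Q_0)$, so the space is polynomial.
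\end{proof}

This completes the proof of Lemma~\ref{lem:entry}, and with it the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:turing}}

We use the weight reduction of Frank and Tardos~\cite{FT}. Given $y\in\mathbb Q^t$ and a positive integer $N$, it finds in polynomial time a vector $\bar y\in\mathbb Z^t$ with $\|\bar y\|_\infty\le2^{4t^3}N^{t(t+2)}$ such that $y\cdot b$ and $\bar y\cdot b$ have the same sign for all $b\in\mathbb Z^t$ with $\|b\|_1\le N-1$.

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Our algorithm takes polynomial time apart from solving the instances built in Lemma~\ref{lem:tiles}. Such an instance has fewer than $4k$ vertices and all masses are $\Oh(k)$. By sparsity it has $k^{\Oh(1)}$ tiles. Let $y\in\mathbb Z^t$ list its finite values $u(o)$ and $\phi(o,o')$, so that $t=k^{\Oh(1)}$. Replace $y$ by $\bar y$, with $N=t+1$. The difference between the values of two packings of finite value is $y\cdot b$ for some $b\in\{-1,0,1\}^t$. Hence the optimal packings are unchanged, and the new instance has bit size $k^{\Oh(1)}$.

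Binary search and self-reduction find an optimal packing using \textsf{NP} queries of size $k^{\Oh(1)}$. The reduction in the proof of Theorem~\ref{thm:lower} shows that planar \DSCC{} is \textsf{NP}-hard. So each query can be turned into a planar instance of size $k^{\Oh(1)}$ and passed to the oracle. Finally, evaluate the packing with the original values.
\end{proof}

\section{Conclusion and Open Questions}

We have shown that \DSCC{} on planar graphs can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, and that the power $1/2$ is optimal under the Satisfiability Hypothesis. We end with three questions that our results do not settle.

\medskip\noindent\textbf{Kernelization.}
Our oracle queries are adaptive, since the values in one tile problem come from the answers to earlier ones. The question from~\cite{AFG} about an ordinary polynomial kernel remains open.

\medskip\noindent\textbf{Below the square root.}
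Theorem~\ref{thm:lower} does not exclude a running time such as $2^{\Oh(\sqrt k/\log k)}\cdot n^{\Oh(1)}$. It shows that such an algorithm would improve the Lipton--Tarjan bound for \PIS.

\medskip\noindent\textbf{Vertex-disjoint cycles.}
Can the $k^{\Oh(k)}\cdot n^{\Oh(1)}$ algorithm of~\cite{BFG} for vertex-disjoint shortest cycles in planar graphs be improved to $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$? Many atoms may share one vertex in that setting, so the skeleton need not have $\Oh(k)$ vertices.

\begin{thebibliography}{99}\small

\bibitem{AFG} A. Agrawal, F. V. Fomin, P. A. Golovach, V. Gupta, Y. H. More, and V. S. Sharma. Packing diverse shortest cycles. arXiv:2610.09829, 2026.

\bibitem{AO} S. An and E. Oh. ETH-tight algorithm for cycle packing on unit disk graphs. arXiv:2403.11426, 2024.

\bibitem{BFG} M. Bentert, F. V. Fomin, P. A. Golovach, T. Korhonen, W. Lochet, F. Panolan, M. S. Ramanujan, S. Saurabh, and K. Simonov. Packing short cycles. In \emph{SODA}, 2025. arXiv:2410.18878.

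\bibitem{BT} V. Bouchitt\'e and I. Todinca. Treewidth and minimum fill-in: grouping the minimal separators. \emph{SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{CGP} Z.-Z. Chen, M. Grigni, and C. H. Papadimitriou. Map graphs. \emph{J. ACM}, 49(2):127--138, 2002.

\bibitem{DS} H. Davenport and A. Schinzel. A combinatorial problem connected with differential equations. \emph{Amer. J. Math.}, 87:684--694, 1965.

\bibitem{DDF} K. Dehaleesan, P. G. Drange, F. V. Fomin, P. A. Golovach, and L. Morelle. An FPT algorithm for diverse minimum $s$-$t$ cuts. arXiv:2607.03266, 2026.

\bibitem{DKL} E. A. Dinitz, A. V. Karzanov, and M. V. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

\bibitem{Dj} H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. \emph{Algorithmica}, 28(1):51--75, 2000.

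\bibitem{FLM} F. V. Fomin, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. arXiv:1604.05999, 2016.

\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{GJS} M. R. Garey, D. S. Johnson, and L. Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1(3):237--267, 1976.

\bibitem{KPS} M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9(3):615--627, 1980.

\bibitem{MP} D. Marx and M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. arXiv:1504.05476, 2015.

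\bibitem{MPP} D. Marx, M. Pilipczuk, and M. Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825, 2026.

\bibitem{MIT} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{NI} H. Nagamochi and T. Ibaraki. \emph{Algorithmic Aspects of Graph Connectivity}. Cambridge University Press, 2008.

\bibitem{Ned} J. Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. arXiv:1904.11285, 2019.

\bibitem{STV} N. Schlomberg, H. Thiele, and J. Vygen. Packing cycles in planar and bounded-genus graphs. arXiv:2207.00450, 2022.

\bibitem{SH} R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 23:209--225, 1990.

\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141(2):475--480, 2013.

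\end{thebibliography}
\end{document}
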